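# Waves in Nash epidemics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equilibrium models of social distancing are widely taken to predict a single peak of infections, followed by a plateau on which the effective reproduction number stays near one. For far-sighted individuals this prediction has rested largely on simulations. Here we determine when it holds, allowing convex distancing costs, discounting and non-exponential disease progression. We reduce the game to a forward feedback law and prove that (1) in the SIR model every Nash equilibrium has a single peak; (2) in the SEIR model, and for gamma generation intervals of shape between one and two, the number of comparable waves is bounded independently of the costs, and the plateau has a closed form; (3) with a larger shape, a third stage or a fixed latent period, the prediction can fail in every equilibrium, with a number of waves proportional to the infection cost; (4) for linear distancing costs and a fixed latent period $L$, measured in infectious periods, this happens whenever $R_0s_0>e^L$, where $s_0$ is the initial susceptible fraction. Rational and perfectly informed individuals can therefore generate a long train of waves with no change in the disease, policy or preferences.

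---

People reduce their contacts when infection is common and resume them when it is rare. Game-theoretic models describe this by letting each individual trade the cost of distancing against the risk of infection [1–5]. Their best-known prediction is that infections peak once and then decline slowly, with an effective reproduction number close to one. Gans has proposed taking this plateau as the starting point for economic analysis [6]. Further waves are usually explained by an additional ingredient, such as the lifting of a policy [7], waning immunity [8], or an imposed behavioural rule that reacts to past information [9–12].

The single peak has been proved for myopic individuals in SIR models [13–15], and it survives distancing fatigue [7]. Much less is known for far-sighted individuals, whose behaviour depends on the whole future of the epidemic. Carnehl, Fukuda and Kos confirm their conclusions for this case numerically. They record that no analytic characterisation of the equilibrium was available even for constant costs, and that the arguments for linear costs in Refs. [3, 4] are incomplete [7]. Existence has been proved for the SIR game on a finite horizon [2], and the SI game with threshold-linear costs has recently been solved [16]. To our knowledge it has remained open whether a far-sighted equilibrium must have one peak, and whether rational behaviour alone can sustain waves.

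We answer both questions using an idea of Schnyder, Molina, Yamamoto and Turner [17]. For an undiscounted SIR game with quadratic costs, they took cumulative infections as the independent variable and integrated the adjoint equation. This turned the equilibrium into a feedback law containing one self-consistent constant. In our setting that constant becomes a function, but the same change of variable bounds the total variation of its logarithm by $2R_0$, however long the epidemic lasts. This is enough to count waves.

We consider a homogeneous population with permanent immunity, constant parameters and no government intervention. All results apply to every symmetric equilibrium, so we do not need uniqueness.

## I. Epidemic dynamics

We use the general Kermack–McKendrick model [18]. Let $s$ be the susceptible fraction, $j$ the incidence, $\lambda$ the infectivity present in the population, and $k(t)\in[0,R_0]$ the social activity of susceptibles, with $R_0>1$. A fraction $\varepsilon\in(0,1)$ is infected at $t=0$, so that $s_0=1-\varepsilon$ and

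$$
\dot s=-j,\qquad j=ks\lambda,\qquad \lambda(t)=\varepsilon a(t)+\int_0^t a(t-u)j(u)\,du. \tag{1}
$$

The effective reproduction number is $ks$.

The function $a$ is the right-continuous probability density of the generation interval, with mean $m$ and tail $\bar A(\tau)=\int_\tau^\infty a$. We assume that $a$ is log-concave, that it vanishes before some $L\ge0$ and is positive after it, and that $-a'/a$ is bounded above. Then $a$ is bounded and unimodal, and there are $\tau_*>L$ and $0<\gamma_1\le\gamma$ with

$$
\gamma_1\le -a'/a\le\gamma\qquad\text{for }\tau\ge\tau_*. \tag{2}
$$

We call the generation interval *staged* if it is the sum of a fixed delay $L$ and finitely many independent gamma variables, each of shape at least one. We write $n\ge1$ for the total shape. Such densities are log-concave and behave as $(\tau-L)^{n-1}$ near $L$. The non-decreasing function $-a'/a$ cannot exceed the smallest rate $\gamma$ of the stages, because $\int e^{\gamma\tau}a\,d\tau=\infty$. Our assumptions therefore hold.

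The SIR model has $L=0$ and one exponential stage, and the SEIR model has $L=0$ and two. In both, $\lambda$ is the infectious fraction when time is measured in infectious periods.

The infectivity already spent is $r=\int_0^t\lambda$, and that still to be spent is $q=\varepsilon\bar A(t)+\int_0^t\bar A(t-u)j(u)\,du>0$. They satisfy

$$
s+q+r=1,\qquad \dot q=(ks-1)\lambda. \tag{3}
$$

In particular $r\le1$. Since $\varepsilon+\int j\le1$, we also have $\lambda\le\max a$, and $\lambda,q\to0$ as $t\to\infty$.

## II. Nash equilibrium behaviour

An individual who chooses a measurable activity $\kappa(t)\in[0,R_0]$ is still susceptible with probability $\psi$, where $\dot\psi=-\kappa\lambda\psi$ and $\psi(0)=1$. Infection costs $\alpha>0$, and distancing costs $c(\kappa)$ per unit time. As in Refs. [1, 2], and unlike Ref. [17], individuals know when they have been infected and then stop paying for distancing. With discount rate $\rho\ge0$ the utility is

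$$
U(\kappa,k)=-\int_0^\infty e^{-\rho t}\psi\,[c(\kappa)+\alpha\kappa\lambda]\,dt. \tag{4}
$$

The behaviour $k$ is a Nash equilibrium if it maximises $U(\cdot,k)$.

The cost $c:[0,R_0]\to[0,\infty]$ may be any convex, lower semicontinuous function that vanishes only at $R_0$. This covers the linear, quadratic, logarithmic and hyperbolic costs of Refs. [1–5, 17]. Define

$$
h(x)=\min_{0\le\kappa\le R_0}\,[c(\kappa)+\kappa x],\qquad x\ge0, \tag{5}
$$

and let $\mathcal K(x)$ be the set of minimisers. The function $h$ is concave and non-decreasing, with $0<h(x)\le R_0x$ for $x>0$. By convex duality, $\kappa\in[0,R_0]$ lies in $\mathcal K(x)$ exactly when

$$
h(\xi)\le h(x)+\kappa(\xi-x)\qquad\text{for all }\xi\ge0. \tag{6}
$$

Thus $\mathcal K(x)=\{h'(x)\}$ except at countably many kinks. If $x<x'$, no element of $\mathcal K(x')$ exceeds an element of $\mathcal K(x)$. Also $\mathcal K(x)$ shrinks to $\{R_0\}$ as $x\to0$.

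## III. Analytic reduction

Given the course of the epidemic, let $D(t)$ be the bounded solution of

$$
\dot D=h(x)-\rho(\alpha-D),\qquad x=D\lambda,\qquad D(\infty)=\alpha, \tag{7}
$$

with $h$ extended linearly to $x<0$. Equivalently,

$$
\alpha-D(t)=\int_t^\infty e^{-\rho(u-t)}h(x(u))\,du. \tag{8}
$$

This Volterra equation has a unique bounded solution, because its Lipschitz constant $R_0\lambda$ is integrable. We have $0<D\le\alpha$, since a solution of Eq. (7) that leaves this range moves no closer to it afterwards. The quantity $D$ is the net loss from being infected now.

Integrating the derivative of $e^{-\rho t}\psi(\alpha-D)$ gives, for every $\kappa$,

$$
-U(\kappa,k)=\alpha-D(0)+\int_0^\infty e^{-\rho t}\psi\,[c(\kappa)+\kappa x-h(x)]\,dt .
$$

The bracket is non-negative and $\psi>0$. Hence $k$ is a Nash equilibrium if and only if

$$
k(t)\in\mathcal K\big(D(t)\lambda(t)\big)\qquad\text{for almost all }t. \tag{9}
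$$

Equations (1), (7) and (9) run forwards in time, and the future enters only through the number $D(0)$. An equilibrium always exists, and every equilibrium has $s_\infty\le1/R_0$, see Methods A.

Following Ref. [17], we now use $r$ as the clock. Equation (7) gives

$$
\frac{d\ln D}{dr}\le\frac{h(x)}{x}\le R_0, \tag{10}
$$

with equality in the first step when $\rho=0$. Since $r\le1$, the upward variation of $\ln D$ is at most $R_0$. Since $D$ ends at its maximum, the downward variation is no larger. Together with Eq. (8) this yields

$$
\alpha e^{-R_0}\le D\le\alpha,\qquad \int_0^\infty\frac{|\dot D|}{D}\,dt\le2R_0,\qquad |\dot D|\le\sup_t h(x(t)). \tag{11}
$$

## IV. Results

To count waves of comparable height, fix $\delta\in(0,1)$. Let $N_\delta$ be the supremum of all $N$ for which there are times $t_1<t_1'\le t_2<\dots\le t_N<t_N'$ with

$$
\lambda(t_l')-\lambda(t_l)\ge\delta\sup_{t\ge t_1}\lambda(t),\qquad l=1,\dots,N. \tag{12}
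$$

The start $t_1$ is free, so a large first peak cannot hide a later train of smaller waves.

### A single peak in the SIR model

**Result 1.** *Let $a(\tau)=e^{-\tau}$. For every $c,\alpha,\rho,\varepsilon$ and every equilibrium, there is a time $\hat t\ge0$ such that $\lambda$ is non-decreasing before $\hat t$ and non-increasing after it.*

The proof, in Methods B, must rule out a self-fulfilling second wave. With discounting, the prospect of such a wave lowers $D$. This weakens distancing and might bring the wave about.

### Plateaus

Suppose that $L=0$ and that, for some $c_0>0$,

$$
S(\omega):=\int_0^\infty a(\tau)\sin\omega\tau\,d\tau\ \ge\ \frac{c_0\,\omega}{(1+\omega^2)^2}\qquad\text{for all }\omega>0. \tag{13}
$$

This holds for every staged interval with $L=0$ and $n\le2$. To see this, let the stages have shapes $n_l$ and rates $\mu_l$, and let $\hat a$ be the Fourier transform of $a$. Then $S=|\hat a|\sin\vartheta$, where $\vartheta=\sum_l n_l\arctan(\omega/\mu_l)$ lies in $(0,\pi)$. Thus $S>0$. Moreover $S\sim m\omega$ at small $\omega$. At large $\omega$, $S$ is of order $\omega^{-n}$ if $n<2$ and of order $\omega^{-3}$ if $n=2$.

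**Result 2.** *Assume $L=0$ and Eq. (13).*

*(a) Every equilibrium has $N_\delta\le C\delta^{-4}$, where $C$ depends only on $a$ and $R_0$.*

*(b) Suppose also that $c(0)<\infty$ and $R_0s_0>1$, and let $\alpha\to\infty$ with everything else fixed. Along any choice of equilibria, $s_\infty\to1/R_0$. As functions of $r$ on compact subintervals of $(\varepsilon,1-1/R_0)$, we have $s\to1-r$ uniformly, $ks\to1$ weakly, and*

$$
\alpha\lambda\to|c'(1/s)|\,\Gamma(s)\quad\text{in }L^1,\qquad s=1-r. \tag{14}
$$

*Here $\Gamma=1$ if $\rho>0$, while for $\rho=0$*

$$
\Gamma(s)=R_0s\,\exp\int_{1/R_0}^{s}\frac{c(1/\sigma)}{|c'(1/\sigma)|}\,d\sigma .
$$

See Methods C and D for the proofs. The profile does not depend on $a$. For $\rho=0$, the linear cost $c=R_0-\kappa$ and the quadratic cost $c=(R_0-\kappa)^2$ give, respectively,

$$
\alpha\lambda\to e^{R_0s-1},\qquad \alpha\lambda\to2\left(R_0-\frac1s\right)\sqrt{R_0s}\;e^{(R_0s-1)/2}.
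$$

### Sustained waves

Now suppose that infectiousness starts slowly,

$$
a(\tau)=o(\tau)\qquad\text{as }\tau\to0. \tag{15}
$$

For a staged interval this means that $L>0$ or $n>2$.

**Result 3.** *Assume Eq. (15), and consider either of the following cases.*

*(a) The cost is $c(\kappa)=\tilde c(\kappa/R_0)$, where the shape $\tilde c$ has finite value and finite slope at $0$. The parameters satisfy $R_0s_0>R_*$, for a threshold $R_*$ that depends only on $a$ and $\tilde c$.*

*(b) The parameters satisfy only $R_0s_0>1$, and the cost is the convex function in Eq. (20) below.*

*Then there are $\delta,C>0$ such that, for all sufficiently large $\alpha$, every equilibrium has*

$$
N_\delta\ge\alpha/C .
$$

The proof is in Methods E. Case (a) includes linear and quadratic costs, since multiplying $c$ by a constant only rescales $\alpha$. The waves have height of order $1/\alpha$, the same order as the plateau in Eq. (14). There cannot be more than $O(\alpha)$ waves of this height, because the total variation of $\lambda$ is at most that of $a$.

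Results 2 and 3 give a complete dichotomy for staged intervals. Fix $R_0s_0>1$ and $\rho\ge0$. **The counts $N_\delta$ stay bounded as $\alpha\to\infty$ for every convex cost if and only if $L=0$ and $n\le2$.**

### An explicit threshold

Take a fixed latent period $L>0$ followed by an exponential infectious period of mean one, so that $a(\tau)=e^{-(\tau-L)}$ for $\tau\ge L$. Take the linear cost $c=R_0-\kappa$.

**Result 4.** *Let $e^L/R_0<s_1<s_0$. For all sufficiently large $\alpha$, every equilibrium behaves as follows from a time of order $\ln\alpha$ until $s$ reaches $s_1$. Activity alternates between $k=R_0$ and $k=0$, and each complete phase lasts at least $L$. Cycles have length bounded independently of $\alpha$, their number is at least of order $\alpha$, and in each complete cycle $\lambda$ rises by a factor of at least $e^L$.*

See Methods F. If the latent period is half the infectious period, the condition is only $R_0s_0>1.65$. An exponential latent period with the same mean would instead give the plateau of Result 2.

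## V. Discussion and conclusion

We have shown that (1) far-sighted SIR epidemics have one peak; (2) the plateau extends to SEIR dynamics, with the profile in Eq. (14); (3) it can be replaced by a number of waves proportional to $\alpha$ for every staged interval with $n>2$ or $L>0$; and (4) this occurs at moderate $R_0$ for a standard cost.

Foresight does not remove the waves because each individual's effect on future infections is negligible. People resume contact when the present risk is low. If new cases take time to become infectious, many accumulate before the risk rises again. Everyone anticipates the resulting wave, but nobody gains by distancing earlier. Repeated waves are therefore not, by themselves, evidence of irrationality or delayed information. The two most common compartment models both lie on the plateau side of the dichotomy, while splitting the latent compartment in two crosses to the other side.

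That lags can destabilise an imposed feedback rule is well known [9–12]. Here the feedback is derived from optimisation, the only lag is biological, and the statements hold for the full nonlinear epidemic with a declining susceptible pool.

Some questions remain. Our threshold $R_*$ is not optimal. Result 2 allows a bounded number of comparable secondary waves, as well as small ripples. Outside the staged family there are densities that satisfy neither Eq. (13) nor Eq. (15), and we do not classify them.

## VI. Methods

We write $*$ for convolution on $[0,t]$. Positive constants $C$ may change from line to line and never depend on $\alpha$ or on the equilibrium.

### A. Existence

First, any solution of Eqs. (1) and (9) with $0<D\le\alpha$ has $R_0s_\infty\le1$. Indeed $x\to0$, so $k\to R_0$. If $R_0s_\infty>1$, Eq. (3) would make $q$ eventually increasing, contradicting $q\to0$.

For an integer $p\ge1$ let $h_p(x)=p\int_0^{1/p}[h(x+u)-h(u)]\,du$, extended linearly to $x<0$. This function is concave and converges uniformly to $h$ on $x\ge0$. Its derivative is Lipschitz and lies in $[0,R_0]$.

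Solve Eq. (1) and the differential equation in (7) forwards on $[0,p]$, with $h_p$ in place of $h$, $k=h_p'(D\lambda)$ and $D(0)=b$. The nonlinearities are locally Lipschitz and the solution cannot blow up, so it is unique and continuous in $b$. For $b=0$ we have $D(p)\le0$, and for $b=\alpha$ we have $D(p)\ge\alpha$. Some $b$ therefore gives a solution with $D_p(p)=\alpha$. As in Sec. III,

$$
\alpha\exp\Big(-R_0\int_t^p\lambda_p\Big)\le D_p(t)\le\alpha. \tag{16}
$$

The functions $s_p$, $D_p$, $q_p$ and $\lambda_p-\varepsilon a$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly, and $k_p$ converges weakly. The limit solves Eq. (1) and the differential equation in (7). It satisfies Eq. (9) because the inequality (6) is linear in $\kappa$.

It remains to check that $D(\infty)=\alpha$. By Eq. (3), $P_p=\int_T^p\lambda_p$ obeys

$$
P_p\le q_p(T)+s_p(T)\,(1-e^{-R_0P_p}).
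$$

Taking upper limits as $p\to\infty$ and then $T\to\infty$ gives $P\le(1-e^{-R_0P})/R_0$, so $P=0$. Equation (16) now gives $D(\infty)=\alpha$.

### B. The single peak

For myopic individuals one can examine a critical point of $\lambda$ [13]. We instead compare two crossings of one level, which also handles kinks.

We use two standard facts about a locally Lipschitz function $f$. Given a null set of times, almost every level is *regular*: it is attained only outside that set, at times where $\dot f$ exists and is non-zero. Also, $\dot f=0$ almost everywhere on the preimage of any null set of levels. We put all times at which the equations fail into the null set, and we exclude the kinks of $h$ from the regular levels of $x$.

In the SIR model $\dot\lambda=(ks-1)\lambda$, and so

$$
\frac{\dot x}{x}=ks-1+\rho-\frac{\rho\alpha-h(x)}{D}. \tag{17}
$$

We claim that $\dot x\ge0$ almost everywhere on the set $\{\dot D\le0\}$. For $\rho=0$ this set is empty. For $\rho>0$, if the claim fails there is a time $t_1$ with $\dot D(t_1)\le0$, $\dot x(t_1)<0$ and $x(t_1)$ regular. By Eqs. (7) and (8),

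$$
\dot D(t_1)=\rho\int_{t_1}^\infty e^{-\rho(u-t_1)}\big[h(x(t_1))-h(x(u))\big]\,du .
$$

Since $h(x(u))\to0$, the function $x$ must later exceed $x(t_1)$. Let $t_2$ be its first return to that level, so that $\dot x(t_2)>0$.

On $[t_1,t_2]$, Eq. (7) gives $\dot D\le\rho\,[D-D(t_1)]$, and hence $D(t_2)\le D(t_1)$. The values of $k$ and $h(x)$ agree at the two times, $s$ has not increased, and $\rho\alpha-h(x)\ge\rho D(t_1)>0$. Equation (17) gives $\dot x(t_2)\le\dot x(t_1)<0$. This contradiction proves the claim.

Now $\frac{d}{dt}(e^{-\rho t}\dot D)=e^{-\rho t}k\dot x$ almost everywhere. By the claim, $\dot D$ can never pass from a non-negative to a negative value. The claim also shows that $\lambda=x/D$ has $\dot\lambda\ge0$ almost everywhere on $\{\dot D\le0\}$. We add the exceptional times to our null set.

If $\lambda$ were not single-peaked, some regular level of $\lambda$ would be crossed downwards at a time $t_1$ and upwards at a time $t_2>t_1$. Then $\dot D(t_1)>0$, so $D(t_2)>D(t_1)$ and $x(t_2)>x(t_1)$. Neither $k$ nor $s$ is larger at $t_2$ than at $t_1$. Thus $\dot\lambda(t_2)\le\dot\lambda(t_1)<0$, a contradiction. ∎

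### C. Bound on the number of waves

The energy estimate below adapts Popov's frequency-domain method [19] to a time-dependent feedback. In this subsection $C$ depends only on $a$ and $R_0$.

Take a sequence of waves as in Eq. (12), move the time origin to $t_1$, and let $\Lambda=\sup_{t\ge0}\lambda$. For $t\ge0$ put $\ell=\lambda/\Lambda\le1$, $J=j/\Lambda\le R_0$ and $Q=q/\Lambda$. Then

$$
\ell=\ell_0+a*J,\qquad Q=Q_0+\bar A*J,
$$

where $\ell_0(t)=\int a(\tau+t)\,\mu(d\tau)$ and $Q_0(t)=\int\bar A(\tau+t)\,\mu(d\tau)$. The measure $\mu$ records the ages of the earlier infections, with masses divided by $\Lambda$.

Equation (2) and $L=0$ imply $\bar A(\tau)+\int_\tau^\infty|a'|\le Ca(\tau+1)$ for all $\tau\ge0$. Since $\int a(\tau+1)\,\mu(d\tau)=\ell_0(1)\le1$, both $\ell_0$ and $Q_0$ have total variation at most $C$.

*Energy.* Let $F(x)=\int_0^x\xi h'(\xi)\,d\xi$, so that $0\le F\le R_0x^2/2$. Let $\Psi=sF(x)/(\Lambda D)^2$, which lies in $[0,R_0/2]$. We have $\frac{d}{dt}F(x)=kx\dot x$ almost everywhere, because $\dot x=0$ almost everywhere at the kinks. Using $x=\Lambda D\ell$ and $J=ks\ell$, we find

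$$
J\dot\ell=\dot\Psi-\frac{\dot s\,F}{(\Lambda D)^2}+\frac{\dot D}{D}\,\frac{s\,(2F-kx^2)}{(\Lambda D)^2}.
$$

By Eq. (11), $\int_0^\infty J\dot\ell\,dt\le R_0+2R_0^2$. Subtract the contribution of $\ell_0$ and apply Plancherel's theorem to $J\in L^1\cap L^\infty$. This gives

$$
\frac1{2\pi}\int_{-\infty}^{\infty}\omega S(\omega)\,|\hat J(\omega)|^2\,d\omega=\int_0^\infty J\,\frac{d}{dt}(a*J)\,dt\le C .
$$

The kernel $\bar A-ma$ has zero integral, an exponential tail and bounded variation. Its Fourier transform is therefore at most $C|\omega|/(1+\omega^2)$ in modulus. By Eq. (13), the function $G=(\bar A-ma)*J$ satisfies

$$
\int_0^\infty G^2\,dt\le C,\qquad|\dot G|\le C,\qquad Q-m\ell=G+(Q_0-m\ell_0). \tag{18}
$$

*Counting.* Put $g=D/\alpha$ and $X=g\ell=x/(\Lambda\alpha)\in[0,1]$. By Eq. (11), $g$ lies in $[e^{-R_0},1]$ and has total variation at most $2R_0$. Over any interval $[t,t']$,

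$$
\Delta X=g(t')\,\Delta\ell+\ell(t)\,\Delta g. \tag{19}
$$

Let $\zeta=\delta e^{-R_0}/8$. In all but $C/\zeta$ of the waves, $X$ rises by at least $4\zeta$. It then crosses upwards one of the bands $[X_*-\zeta,X_*+\zeta]$ with $X_*=\zeta,3\zeta,5\zeta,\dots$. There are at most $C/\zeta$ relevant bands. It suffices to show that the number $N$ of upward crossings of any one band is at most $C/\zeta^3$.

Fix $\kappa_*\in\mathcal K(\Lambda\alpha X_*)$. Since $s$ is non-increasing, there is $t_*\in[0,\infty]$ with $\kappa_*s\ge1$ before $t_*$ and $\kappa_*s\le1$ after it. We now use $\dot Q=(ks-1)\ell$ and the monotonicity of $\mathcal K$.

- Between two successive upward crossings before $t_*$, there is an interval on which $X$ falls from $X_*$ to $X_*-\zeta$ while staying below $X_*$. There $\dot Q\ge0$.
- Within each upward crossing after $t_*$, there is an interval on which $X$ rises from $X_*$ to $X_*+\zeta$ while staying above $X_*$. There $\dot Q\le0$.

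This gives at least $N-2$ disjoint intervals. By Eq. (19), on all but $C/\zeta$ of them $\ell$ moves by at least $\zeta/2$ in the same direction as $X$. On these, $Q-m\ell$ changes by at least $m\zeta/2$. After discarding a further $C/\zeta$ intervals to allow for the variation of $Q_0-m\ell_0$, the function $G$ changes by at least $m\zeta/4$ on each one that remains.

Each remaining interval has length at least $\zeta/C$, and $|G|\ge m\zeta/8$ at one of its ends. Since $G$ is Lipschitz, the interval contributes at least $\zeta^3/C$ to $\int G^2$. Equation (18) gives $N\le C/\zeta^3$. ∎

### D. The plateau profile

Since $kx\le h(x)\le c(0)$, Eq. (11) gives $j\le C/\alpha$. Hence $r(t)\le\varepsilon+Ct/\alpha$. For fixed $\eta>0$, the range $r\ge\varepsilon+\eta$ is thus reached only at times at least of order $\alpha$. There the seed terms are exponentially small, so $\lambda$ and $q$ are $O(1/\alpha)$.

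Equation (3) then gives $s\to1-r$. Because $dq/dr=ks-1$, it also gives $ks\to1$ weakly. For $r>1-1/R_0+\eta$ we have $dq/dr\le-R_0\eta$, so this range has length $O(1/\alpha)$. With Methods A this proves $s_\infty\to1/R_0$.

On a compact subinterval of $(\varepsilon,1-1/R_0)$, the function $\alpha\lambda$ is bounded. By Result 2(a), for each $\delta$ it has a bounded number of disjoint rises of size $\delta$. It therefore also has a bounded number of disjoint falls of size $2\delta$. On any partition, its oscillation exceeds $2\delta$ on only a bounded number of cells. The family $\alpha\lambda$ is thus relatively compact in $L^1$.

If $\rho>0$, Eq. (8) gives $\alpha-D\le c(0)/\rho$, so $D/\alpha\to1$. If $\rho=0$, Eq. (10) makes $\ln(D/\alpha)$ uniformly Lipschitz in $r$. In either case, along a subsequence $x$ converges boundedly and almost everywhere to a limit $\bar x$. Passing to the limit in Eq. (6) shows that $1/s\in\mathcal K(\bar x)$. Hence $\bar x=|c'(1/s)|>0$ almost everywhere.

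For $\rho=0$, Eq. (10) now gives

$$
\frac{d\ln D}{dr}\to\frac1s+\frac{c(1/s)}{|c'(1/s)|},\qquad 0\le\ln\frac\alpha D\le R_0(r_\infty-r).
$$

Integration yields $\alpha/D\to\Gamma(s)$. As $\alpha\lambda=x\alpha/D$, and the limit does not depend on the subsequence, Eq. (14) follows. ∎

### E. Construction of the waves

The mechanism is related to the role of relative degree in relay feedback systems [20]. We need a global version with a moving threshold and give a direct proof.

Put $\gamma_-=\gamma_1/2$ and $\gamma_+=2\gamma$. Call a locally absolutely continuous function $w>0$ *decaying* if $\gamma_-\le-\dot w/w\le\gamma_+$. By Eq. (2), this property is preserved on adding the contribution of any infections older than $\tau_*$.

**Lemma.** *Assume Eq. (15), and let $\phi:[0,1)\to(0,1]$ be non-increasing. There is $H>0$, depending only on $a$ and $\phi$, such that for every $H'>0$ there are $T,\eta>0$ with the following property. Suppose that $w$ is decaying on $[t_0,\infty)$, and that on $[t_0,t_0+T]$*

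$$
z(t)=w(t)+\int_{t_0}^t a(t-u)y(u)\,du,\qquad w(t_0)=\theta(t_0),\qquad|\dot\theta|\le\eta\theta,\qquad0\le y\le H'\theta .
$$

*Suppose also that $y=0$ where $z>\theta$, and that $y\ge H\theta\,\phi(z/\theta)$ where $\theta/4\le z<\theta$. Then there is $t_1\in(t_0,t_0+T]$ such that $z$ reaches $3\theta(t_0)$ before $t_1$, $z(t_1)=\theta(t_1)$, and $w(t)+\int_{t_0}^{t_1}a(t-u)y(u)\,du$ is decaying on $[t_1,\infty)$.*

*Proof.* Normalise so that $t_0=0$ and $\theta(0)=1$. Put $\tau_a=L+2$, $\tau_b=\tau_a+\tau_*$ and $M=3/\min_{[L+1,\tau_b]}a$. By Eq. (15) there is $\tau_1\in(0,1]$ such that, for $0\le t\le\tau_1$,

$$
e^{-\gamma_+t}\ge\tfrac12,\qquad e^{-\gamma_-t}\le1-\tfrac34\gamma_-t,\qquad M\sup_{[0,t]}a\le\tfrac14\gamma_-t .
$$

Choose

$$
H=\frac{4M}{\tau_1\,\phi(1-\gamma_-\tau_1/8)},\qquad T=\tau_b+\frac{\ln(4+8H')}{\gamma_-},\qquad\eta=\min\Big(\frac{\gamma_-}4,\frac{\ln2}T\Big).
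$$

Then $\frac12\le\theta\le2$ on $[0,T]$, and $\theta\ge1-\gamma_-t/4$.

Suppose that $\int_0^{\tau_1}y<M$. On $[0,\tau_1]$ we would then have $\frac12\le z\le1-\gamma_-t/2$, and hence $\frac14\le z/\theta\le1-\gamma_-t/4$. On $[\tau_1/2,\tau_1]$ this forces $y\ge\frac12H\phi(1-\gamma_-\tau_1/8)$. Integrating gives $\int_0^{\tau_1}y\ge M$, a contradiction.

Thus $\int_0^{\tau_1}y\ge M$, which implies $z\ge3>\theta$ throughout $[\tau_a,\tau_b]$. So $y=0$ from $\tau_a$ until the first later time $t_1$ at which $z=\theta$. On $[\tau_b,t_1]$, $z$ equals $w(t)+\int_0^{\tau_a}a(t-u)y(u)\,du$. This function is decaying for all $t\ge\tau_b$, since every age in the integral is at least $\tau_*$. Its value at $\tau_b$ is at most $1+2H'$, so its value at $T$ is at most $\frac14$. Hence $t_1\le T$. ∎

The conclusion restores the hypothesis at $t_1$, so the lemma can be iterated. We now verify its assumptions on a time interval of length $\alpha/C$.

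*Case (a).* Let $x_{\max}=|c'(0)|$, so that $k=0$ when $x>x_{\max}$. Let $\phi(\xi)$ be the smallest minimiser of $\tilde c(u)+\xi|\tilde c'(0)|u$ on $[0,1]$. It is positive for $\xi<1$, non-increasing and independent of $R_0$. For $x<x_{\max}$ we have $k\ge R_0\phi(x/x_{\max})$.

Take $z=\lambda$, $y=j$, $\theta=x_{\max}/D$, $H'=R_0$ and $R_*=4H$. Since $j\le C/\alpha$, we have $R_0s\ge4H$ for $t\le\alpha/C$, and the conditions on $y$ follow. Since $h\le c(0)$, Eq. (11) gives $|\dot\theta|/\theta\le C/\alpha$.

*Case (b).* Take $\phi=1$. For a small $\nu>0$ put $\beta=(1-\nu)/s_0<R_0$ and

$$
c(\kappa)=\begin{cases}R_0-\kappa,&\beta\le\kappa\le R_0,\\ R_0-\beta+\beta\ln(\beta/\kappa),&0\le\kappa<\beta .\end{cases} \tag{20}
$$

Then $k=R_0$ for $x<1$, $k\in[\beta,R_0]$ for $x=1$, and $k=\beta/x$ for $x>1$. In particular $j\le R_0/D$, so $\nu\le1-\beta s\le2\nu$ for $t\le\alpha/C$. Also $h(x)=R_0+\beta\ln x$ for $x>1$, so $|\dot D|\le C\ln\alpha$.

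We subtract the baseline incidence $B=\beta s/D$, setting

$$
y=j-B,\qquad z=\lambda-a*B=\varepsilon a+a*y,\qquad\theta=1/D-a*B .
$$

Then $z>\theta$ exactly when $x>1$, and there $y=0$.

We have $B\le C/\alpha$ and $|\dot B|\le C\alpha^{-2}\ln\alpha$. Consider times $\bar t\le t\le\alpha/C$, where $\bar t\to\infty$ with $\alpha$. There both $a*B-B$ and $\frac{d}{dt}(a*B)=a(t)B(0)+a*\dot B$ are uniformly $o(1/\alpha)$. It follows that $\nu/2\le D\theta\le3\nu$ and $\dot\theta/\theta=o(1)$. The upper bound on $y$ holds with $H'=2R_0/\nu$.

Where $z=\theta$ we have $y\ge0$. Where $0\le z<\theta$ we have $x\ge\beta s-o(1)\ge1-3\nu$. For small $\nu$ this gives

$$
Dy=R_0sx-\beta s\ge R_0s_0(1-5\nu)-1\ge\tfrac12(R_0s_0-1).
$$

Thus $y\ge(R_0s_0-1)\theta/(6\nu)\ge H\theta$, once $\nu$ is fixed small enough in terms of $a$ and $R_0s_0$.

*Starting the iteration.* Set $B=0$ in case (a). In both cases $x\ge\alpha e^{-R_0}\varepsilon a(t)$. So $z>\theta$ on an interval $[L+1,\bar t]$, where $\bar t\to\infty$ with $\alpha$. Let $t_0$ be the first later time with $z=\theta$. On $[L+1,t_0]$ we have $y=0$, so $z$ equals

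$$
w(t)=\varepsilon a(t)+\int_0^{L+1}a(t-u)y(u)\,du,\qquad|y|\le C/\alpha .
$$

For $t\ge L+1+\tau_*$, Eq. (2) gives $w=\varepsilon a+O(a/\alpha)$ and $\dot w=\varepsilon a'+O(a/\alpha)$. Hence $w$ is decaying for large $\alpha$. As $\theta\ge1/(C\alpha)$, the time $t_0$ is of order $\ln\alpha$.

After $t_0$ we have $y\ge0$ for as long as $z\ge0$, and then $z\ge w>0$. So $z$ never reaches zero, and all hypotheses of the lemma hold up to a time $\alpha/C$.

We can therefore apply the lemma at least $\alpha/C$ times. Each time, $z$ rises by at least $1/(C\alpha)$ while $a*B$ changes by $o(1/\alpha)$, so $\lambda$ rises by at least $1/(C\alpha)$. Finally, for all $t\ge t_0$ we have $\lambda\le2w(t_0)+\sup j\le C/\alpha$. Equation (12) thus holds with a fixed $\delta>0$. ∎

### F. Fixed latent period

Here $\dot\lambda(t)=j(t-L)-\lambda(t)$ for $t>L$. With $\theta=1/D$, we have $j=R_0s\lambda$ where $\lambda<\theta$ and $j=0$ where $\lambda>\theta$. Also $|\dot\theta|/\theta\le C/\alpha$.

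The starting argument in Methods E gives a time $t_0$ of order $\ln\alpha$ with $\lambda(t_0)=\theta(t_0)=:\theta_0$ and $j=0$ on $[t_0-L,t_0]$. We show that this situation recurs while $s\ge s_1$. Define $\sigma>0$ by $1+\sigma=R_0s_1e^{-L}$.

On $(t_0,t_0+L]$ we have $\lambda=\theta_0e^{-(t-t_0)}<\theta$. Let $t'$ be the next time with $\lambda=\theta$, so that $k=R_0$ on $(t_0,t')$. Induction in steps of length $L$ shows that $\lambda\ge\theta_0e^{-L}$ on $[t_0,t']$ and that

$$
\dot\lambda\ge(1+\sigma)\theta_0-\lambda\qquad\text{on }[t_0+L,\,t'+L].
$$

Over bounded times $\theta=\theta_0(1+O(1/\alpha))$, so this inequality bounds $t'-t_0$ independently of $\alpha$. For large $\alpha$ it also keeps $\lambda$ above $\theta$ on $(t',t'+L]$, and gives

$$
\lambda(t'+L)\ge\theta_0\big[1+\sigma(1-e^{-L})-O(1/\alpha)\big]>\theta_0=e^L\lambda(t_0+L).
$$

Thus $k=0$ on $(t',t'+L]$, after which $\dot\lambda=-\lambda$ until $\lambda$ meets $\theta$ again. This takes a bounded time, since $\lambda(t'+L)\le2R_0\theta_0$. At that meeting the initial situation is restored.

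The fraction $s$ does reach $s_1$, because $s_\infty\le1/R_0$. Since $j\le C/\alpha$, this takes a time of at least $\alpha/C$, which gives the stated number of cycles. ∎
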